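\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\pb}{\overline{\mathfrak{p}}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Kb}{\overline{K}}

\begin{document}

\title{There are no abelian varieties over $\Z[\zeta_{15}]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every non-zero abelian variety over $\Q(\zeta_{15})$ has a prime
of bad reduction. This was known only under the generalized Riemann hypothesis.
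The proof combines class field theory with a discriminant bound derived from the
recently established zero-free half-plane for Dedekind zeta functions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article concerns the problem of deciding which cyclotomic fields carry a
non-zero abelian variety with good reduction everywhere. By the theorem of
Fontaine \cite{Fontaine} and Abrashkin \cite{Abrashkin}, the field $\Q$ carries
none. For a conductor $f \not\equiv 2 \pmod 4$, Schoof \cite{Schoof} obtained
the following results in 2003:

\begin{itemize}
\item If $f \in \{1,3,4,5,7,8,9,12\}$, then $\Q(\zeta_f)$ carries no such
abelian variety.
\item If $f \in \{11,15\}$, then the same is true under the generalized Riemann
hypothesis (GRH).
\item For all other $f$, a suitable isogeny factor of $J_1(f)$ is such an
abelian variety.
\end{itemize}

Brumer and Kramer \cite{BK} have since found many more fields without
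everywhere good abelian varieties, again under GRH.

The role of GRH is the following. If $A$ has good reduction everywhere over a
number field $K$ of root discriminant $\delta_K$, then $K(A[2])$ has root
discriminant less than $4\delta_K$. One wants to deduce a bound for the degree
of $K(A[2])$ that is independent of $\dim A$. The unconditional estimates of
Odlyzko, Poitou and Serre \cite{Odlyzko,Poitou} provide one only when
$4\delta_K < 4\pi e^{\gamma} = 22.38\ldots$. For $K=\Q(\zeta_{15})$ we have
$4\delta_K = 23.16\ldots$, and they give no bound at all.

We settle the case $f=15$:

\begin{theorem} \label{thm:main}
There is no non-zero abelian variety over $\Q(\zeta_{15})$ with good reduction
everywhere.
\end{theorem}

This follows from a description of all $2$-divisible groups over
$\Z[\zeta_{15}]$. We write $\chi$ for the $2$-adic cyclotomic character.

\begin{theorem} \label{thm:divisible}
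Let $V$ be the rational Tate module of a $2$-divisible group over
$\Z[\zeta_{15}]$. Then $V$ has a subspace $V^0$ such that the absolute Galois
group of $\Q(\zeta_{15})$ acts on $V^0$ through $\chi$ and acts trivially on
$V/V^0$.
\end{theorem}

In place of GRH we use the zero-free half-plane that Liu \cite{Liu} proved for
all number fields, extending the result of \cite{OpenAI} for $\Q$ and
$\Q(\sqrt{-3})$. These are recent preprints. We quote the weak form that we need
as Theorem \ref{thm:halfplane} and do not reprove it.

In Section \ref{sec:disc} we turn the half-plane into an explicit discriminant
bound with limiting value $24.8\ldots$. In Section \ref{sec:fifteen} we
determine the simple finite flat $2$-group schemes over $\Z[\zeta_{15}]$ and
study their extensions, following the strategy of \cite{Fontaine} and
\cite{Schoof}. No machine computation is needed.

Combining Theorem \ref{thm:main} with Schoof's unconditional results gives:

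\begin{corollary}
Let $f \not\equiv 2 \pmod 4$ and $f \neq 11$. Then $\Q(\zeta_f)$ carries a
non-zero abelian variety with good reduction everywhere if and only if
$f \notin \{1,3,4,5,7,8,9,12,15\}$.
\end{corollary}

Good reduction is preserved by base change and by passing from a curve to its
Jacobian. So we also have:

\begin{corollary}
Over any subfield of $\Q(\zeta_{15})$, every non-zero abelian variety and every
smooth projective geometrically connected curve of positive genus has a prime of
bad reduction.
\end{corollary}

We do not settle the case $f=11$. There $4\delta_K = 34.6\ldots$, which is well
beyond our discriminant bound. It is now the only conductor for which the answer
depends on GRH.

\section{Ramification and discriminants} \label{sec:disc}

For a number field $L$ of degree $n$ and discriminant $\Delta_L$ we put
$\delta_L = |\Delta_L|^{1/n}$. All finite flat group schemes in this article are
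commutative.

\subsection{Admissible extensions}

In this subsection $K$ is any number field in which $2$ is unramified.
Ramification groups are numbered as in \cite[Chapter IV]{Serre}.

\begin{definition}
A finite Galois extension $L/K$ is \emph{admissible} if it is unramified at all
finite primes not dividing $2$, and if at every prime above $2$ the ramification
groups $G^v$ in the upper numbering are trivial for $v>1$.
\end{definition}

The upper numbering is compatible with quotients. Hence composita and Galois
subextensions of admissible extensions are admissible. For a finite flat group
scheme $J$ over $O_K$, let $K(J)$ be the field generated by the points of $J$.

\begin{theorem}[Fontaine] \label{thm:fontaine}
If $J$ is a finite flat group scheme over $O_K$ that is killed by $2$, then
$K(J)/K$ is admissible.
\end{theorem}
\begin{proof}
The scheme $J$ is \'etale outside $2$. At the primes above $2$, apply
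\cite[Th\'eor\`eme A]{Fontaine}, bearing in mind that the numbering used there
exceeds ours by $1$.
\end{proof}

\begin{lemma} \label{lem:upper}
If $L/K$ is admissible, then $\delta_L < 4\delta_K$.
\end{lemma}
\begin{proof}
At a prime above $2$, normalize the valuation so that $2$ has valuation $1$. The
different of $L/K$ then has valuation
\[
\int_{-1}^{\infty} \Bigl(1-\frac{1}{\# G^v}\Bigr)\,dv ,
\]
see \cite[Chapter IV, \S\S 1 and 3]{Serre}. The integrand is less than $1$, and
it vanishes for $v>1$. So the different properly divides $4$.
\end{proof}

\subsection{A lower bound for root discriminants}

The analytic input is the following.

\begin{theorem}[Liu] \label{thm:halfplane}
The Dedekind zeta function of a number field has no zero with
$\re s > \frac{11}{12}$.
\end{theorem}
\begin{proof}
This is a weak form of \cite[Theorem 17.1]{Liu}, which gives one zero-free
half-plane for all finite order Hecke $L$-functions of all number fields.
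\end{proof}

The classical unconditional discriminant bounds use test functions divided by
$\cosh(x/2)$, in order to control zeros anywhere in the critical strip
\cite{Odlyzko,Poitou}. Theorem \ref{thm:halfplane} lets us run the same argument
with $\cosh(5x/12)$.

\begin{proposition} \label{prop:lower}
Let $L$ be a totally complex number field of degree $n$. For every $c>0$ we have
\[
\log \delta_L \;\geq\; \gamma + \log 8\pi - \frac{61}{72}\log 2
- \frac{11}{2}\,c - \frac{P(c)}{n},
\]
where $\gamma$ is Euler's constant and
\[
P(c) = e^{1/(576c)} \Bigl( \frac{1}{6c} + 2\sqrt{\frac{\pi}{c}} \Bigr).
\]
\end{proposition}
\begin{proof}
Put $\theta = \frac{5}{12}$ and
\[
F(x) = \frac{e^{-cx^2}}{\cosh \theta x}, \qquad
\Phi(s) = \int_{-\infty}^{\infty} F(x) e^{(s-1/2)x}\,dx .
\]
The function $F$ is smooth and even, $F(0)=1$, and both $F$ and $F'$ decay faster
than any exponential. Weil's explicit formula, in the form given in
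\cite[Section 2]{Odlyzko}, therefore applies. As $L$ has no real places, it reads
\begin{align*}
\log|\Delta_L| ={}& n(\gamma+\log 8\pi)
 - n\int_0^\infty \frac{1-F(x)}{2\sinh(x/2)}\,dx
 - 4\int_0^\infty F(x)\cosh(x/2)\,dx \\
 &+ \sum_{\rho} \re\Phi(\rho)
 + 2\sum_{\mathfrak{l}}\sum_{m\geq 1}
   \frac{\log N\mathfrak{l}}{N\mathfrak{l}^{\,m/2}}\,F(m\log N\mathfrak{l}).
\end{align*}
Here $\rho$ runs over the non-trivial zeros of $\zeta_L$ and $\mathfrak{l}$ over
the finite primes of $L$. The last sum is non-negative. The proposition follows
from the next three claims.

\medskip
\noindent{\bf Claim 1}: We have $\re\Phi(\rho)\geq 0$ for every $\rho$.

\smallskip
Write $\rho = \frac12+b+it$. Theorem \ref{thm:halfplane} and the functional
equation give $|b|\leq\theta$. Since $F$ is even,
\[
\re\Phi(\rho) = \int_{-\infty}^\infty e^{-cx^2}\,
\frac{\cosh bx}{\cosh \theta x}\,\cos(tx)\,dx .
\]
The quotient $\cosh bx/\cosh\theta x$ is a positive definite function. Indeed,
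for $|b|=\theta$ it equals $1$, and for $|b|<\theta$ its Fourier transform is the
positive function
\[
t \longmapsto \frac{2\pi}{\theta}\cdot
\frac{\cos(\pi b/2\theta)\cosh(\pi t/2\theta)}
     {\cosh(\pi t/\theta)+\cos(\pi b/\theta)} .
\]
The Gaussian is positive definite too. So their product has non-negative Fourier
transform, which is the claim.

\medskip
\noindent{\bf Claim 2}: We have
$\displaystyle\int_0^\infty \frac{1-F(x)}{2\sinh(x/2)}\,dx
\leq \frac{61}{72}\log 2+\frac{11}{2}\,c$.

\smallskip
From $1-e^{-cx^2}\leq cx^2$ we get
\begin{equation} \label{eq:split}
1-F(x) \leq (1-\sech\theta x) + cx^2\sech\theta x .
\end{equation}
For the first term, put $x=2u$ and $a=2\theta=\frac56$. The function
\[
y \longmapsto \sech\sqrt{y}
= \prod_{k\geq 1}\Bigl(1+\frac{4y}{(2k-1)^2\pi^2}\Bigr)^{-1}
\]
is a product of log-convex functions on $y \geq 0$, so it is convex. Comparing
its value at $a^2u^2$ with its tangent line at $u^2$ gives
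\[
\sech au \;\geq\; \sech u + \frac{1-a^2}{2}\cdot\frac{u\sinh u}{\cosh^2 u}.
\]
Hence the first term of \eqref{eq:split} contributes
\[
\int_0^\infty \frac{1-\sech au}{\sinh u}\,du
\leq \int_0^\infty \frac{1-\sech u}{\sinh u}\,du
 - \frac{11}{72}\int_0^\infty \frac{u\,du}{\cosh^2 u}
= \frac{61}{72}\log 2 ,
\]
because both integrals in the middle are equal to $\log 2$.

For the second term we use
\[
2\sinh(x/2)\cosh\theta x = \sinh(11x/12)+\sinh(x/12) \geq \sinh(11x/12).
\]
So this term contributes at most
\[
c\int_0^\infty \frac{x^2\,dx}{\sinh(11x/12)}
= c\cdot\frac{7\zeta(3)}{2}\Bigl(\frac{12}{11}\Bigr)^3 < \frac{11}{2}\,c .
\]

\medskip
\noindent{\bf Claim 3}: We have
$\displaystyle 4\int_0^\infty F(x)\cosh(x/2)\,dx\leq P(c)$.

\smallskip
For $x\geq0$ we have $\cosh(x/2)/\cosh\theta x\leq e^{x/12}$. Put $x_0=1/(24c)$.
Completing the square, we find
\[
4\int_0^\infty e^{-cx^2+x/12}\,dx
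= 4e^{1/(576c)}\int_{-x_0}^\infty e^{-cy^2}\,dy
\leq 4e^{1/(576c)}\Bigl(x_0+\frac12\sqrt{\frac{\pi}{c}}\Bigr) = P(c). \qedhere
\]
\end{proof}

We will need two numerical instances.

\begin{corollary} \label{cor:numerical}
A totally complex number field $L$ of degree $n$ satisfies
\[
\log\delta_L > 3.192-\frac{151}{n}
\qquad\text{and}\qquad
\log\delta_L > 2.994-\frac{23}{n}.
\]
\end{corollary}
\begin{proof}
Take $c=0.004$ and $c=0.04$ in Proposition \ref{prop:lower}. The constants are
listed in the Appendix.
\end{proof}

\section{Good reduction everywhere over $\Q(\zeta_{15})$} \label{sec:fifteen}

From now on $\zeta=e^{2\pi i/15}$, $K=\Q(\zeta)$, $O=\Z[\zeta]$ and
$G_K=\Gal(\Kb/K)$. The field $K$ has degree $8$, discriminant $3^45^6$ and class
number $1$, see \cite[Proposition 2.7 and Theorem 11.1]{Washington}. In
particular,
\begin{equation} \label{eq:logs}
\log(2\delta_K)<2.450 \qquad\text{and}\qquad \log(4\delta_K)<3.143 .
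\end{equation}
We have $2O=\p\pb$, where $\p=(2,\zeta^4+\zeta+1)$ and $\pb$ is its complex
conjugate. Both primes have residue field $\F_{16}$. Their decomposition group is
generated by $\zeta\mapsto\zeta^2$ and has fixed field $\Q(\sqrt{-15})$. The
letter $\q$ denotes either $\p$ or $\pb$.

The unit group $U=O^*$ is isomorphic to $\Z/30\Z\times\Z^3$, so $U/U^2$ has order
$16$. Since $15$ is not a prime power, $1-y$ lies in $U$ for every primitive
$15$th root of unity $y$.

\begin{lemma} \label{lem:units}
The units of $K$ have the following properties.
\begin{enumerate}[(a)]
\item The map $U\to(O/2O)^*$ is surjective.
\item A unit that is a square modulo $\q^2$ is a square in $K$.
\item The norm of $1-\zeta$ from $K_\q$ to $\Q_2$ is $-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $g$ be a generator of $\F_{16}^*$ with $g^4=g+1$. We identify $O/2O$ with
$\F_{16}\times\F_{16}$ by $\zeta\mapsto(g,g^{-1})$. The first factor is $O/\p$.

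(a) The image of $1-\zeta$ is $(1+g,1+g^{-1})=(g^4,g^3)$. The vectors $(1,-1)$
and $(4,3)$ have determinant $7$, so they generate $(\Z/15\Z)^2$.

(b) By complex conjugation we may assume that $\q=\p$. The group $(O/\p^2)^*$ is
the product of a group of order $15$ and the group of classes $1+2z$ with
$z\in\F_{16}$. Its quotient by squares is therefore isomorphic to the additive
group of $\F_{16}$. For $y\in\{\zeta,\zeta^2,\zeta^4,\zeta^8\}$ consider the unit
\[
\frac{1-y^2}{(1-y)^2} = 1+\frac{2y}{1-y}.
\]
For $y=\zeta$ its class in $\F_{16}$ is $\xi=g/(1+g)=g^{-3}$, which has order
$5$. The other three units have classes $\xi^2$, $\xi^4$ and $\xi^8=\xi^3$. As
$\xi$ has degree $4$ over $\F_2$, these four classes form a basis of $\F_{16}$.
So the map $U/U^2\to\F_{16}$ is surjective. Both groups have order $16$, so it is
also injective.

(c) The local norm is the norm from $K$ to $\Q(\sqrt{-15})$. It is a unit of that
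field, so it is $\pm1$. To find the sign, write
$1-\zeta^j=-2i\sin(\pi j/15)\,e^{\pi ij/15}$. Then
\[
\prod_{j\in\{1,2,4,8\}}(1-\zeta^j)
= -16\prod_{j\in\{1,2,4,8\}}\sin(\pi j/15) < 0 . \qedhere
\]
\end{proof}

\subsection{Simple group schemes}

Let $M$ be the field obtained by adjoining to $K$ the square roots of all its
units. It has degree $16$ over $K$. We will show that $M$ is the largest
admissible extension of $K$. We begin with extensions of $2$-power degree, for
which the argument is that of \cite[Section 2]{BK}.

\begin{lemma} \label{lem:twoext}
The extension $M/K$ is admissible, and it is totally ramified at $\p$ and at
$\pb$. It contains every admissible extension of $K$ of $2$-power degree.
\end{lemma}
\begin{proof}
A quadratic extension of $K$ is admissible exactly when its discriminant divides
$4$. This holds for $K(\sqrt u)$ if $u\in U$, so $M$ is admissible.

Conversely, suppose that $K(\sqrt\alpha)$ is an admissible quadratic extension.
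Then $\alpha$ has even valuation at every odd prime. It also has even valuation
at $\q$, since otherwise the local discriminant would be $\q^3$. As $K$ has class
number $1$, we may take $\alpha\in U$. By Lemma \ref{lem:units}(b), $\alpha$ is
not a square modulo $\q^2$. Hence $K(\sqrt\alpha)/K$ is ramified at $\q$.

Now let $M'/K$ be admissible and suppose that $G=\Gal(M'/K)$ is a $2$-group. Let
$G_0\supset G_1\supset\cdots$ be the ramification groups in the lower numbering
at a prime above $\q$. If $G_0\neq G$, then $G_0$ lies in a subgroup of index
$2$. This gives an admissible quadratic extension that is unramified at $\q$,
which we have just excluded. So $M'/K$ is totally ramified at $\q$, and
$G=G_0=G_1$.

The Herbrand function $\varphi$ therefore satisfies $\varphi(2)>\varphi(1)=1$,
and $G_2=G^{\varphi(2)}$ is trivial. Thus $G=G_1/G_2$ is elementary abelian. So
$M'$ is a compositum of admissible quadratic extensions, and $M'\subset M$.
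\end{proof}

\begin{proposition} \label{prop:maximal}
Every admissible extension of $K$ is contained in $M$.
\end{proposition}
\begin{proof}
Let $L$ be an admissible extension. Replacing it by $LM$, we may assume that it
contains $M$. By Lemma \ref{lem:upper}, Corollary \ref{cor:numerical} and
\eqref{eq:logs},
\[
3.192-\frac{151}{[L:\Q]} < \log\delta_L < 3.143 .
\]
So $[L:\Q]<3082$. Since $[M:\Q]=128$, we have the tower
\[
\Q \subset_{8} K \subset_{16} M \subset_{\leq 24} L .
\]
In particular, $H=\Gal(L/M)$ is solvable. Suppose that $H$ is not trivial. As in
\cite[Section 3]{BK}, we reduce to a cyclic or dihedral extension.

\medskip
\noindent{\bf Claim 1}: For some odd prime $\ell$ there is an admissible
extension $N/K$ whose Galois group is cyclic of order $\ell$ or dihedral of order
$2\ell$.

\smallskip
Choose a prime $\ell$ such that $H/[H,H]H^\ell$ is not trivial. The subgroup
$[H,H]H^\ell$ is normal in $\Gal(L/K)$. Passing to its fixed field, we may assume
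that $H$ is a non-zero $\F_\ell$-vector space. By Lemma \ref{lem:twoext}, $\ell$
is odd.

The group $\Gal(M/K)$ has exponent $2$, so its action on $H$ is diagonalizable.
Shrinking $L$ once more, we may assume that $H$ has order $\ell$ and that
$\Gal(M/K)$ acts on it through a character $\varepsilon$ with values in
$\{\pm1\}$.

Let $K'$ be the fixed field of $\ker\varepsilon$. Then $H$ is central in
$\Gal(L/K')$, and the quotient is a $2$-group. So $\Gal(L/K')$ is the direct
product of $H$ and its unique Sylow $2$-subgroup. That subgroup is normal in
$\Gal(L/K)$, and we let $N$ be its fixed field. The group $\Gal(N/K)$ is cyclic
of order $\ell$ if $\varepsilon$ is trivial, and dihedral of order $2\ell$
otherwise.

\medskip
\noindent{\bf Claim 2}: The group $\Gal(N/K)$ is not cyclic of order $\ell$.

\smallskip
Otherwise $N/K$ is abelian, unramified outside $2$ and tame at $2$. Its conductor
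then divides $2O$. But $K$ is totally complex of class number $1$, so Lemma
\ref{lem:units}(a) shows that the ray class group modulo $2O$ is trivial.

\medskip
\noindent{\bf Claim 3}: The group $\Gal(N/K)$ is not dihedral of order $2\ell$.

\smallskip
Suppose that it is. By Lemma \ref{lem:twoext}, the quadratic subextension $K'/K$
is ramified at both $\p$ and $\pb$. So at each prime of $N$ above $2$, the wild
inertia subgroup of $\Gal(N/K)$ has order $2$. It is normal in the inertia group.
A subgroup of order $2$ of a dihedral group of order $2\ell$ is its own
normalizer, so the inertia group has order $2$ as well.

It follows that $N/K'$ is unramified everywhere. The discriminant of $K'/K$
divides $4$, so
\[
\delta_N=\delta_{K'}\leq 2\delta_K .
\]
On the other hand, $[N:\Q]=16\ell\geq48$. Corollary \ref{cor:numerical} then
gives
\[
\log\delta_N > 2.994-\frac{23}{48} > 2.51 ,
\]
which contradicts \eqref{eq:logs}.

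\medskip
The three claims are incompatible. Hence $H$ is trivial and $L=M$.
\end{proof}

Recall that taking the schematic closure gives a bijection between the
$G_K$-stable subgroups of $J(\Kb)$ and the closed flat subgroup schemes of a
finite flat group scheme $J$ over $O$. The same holds over the completion $O_\q$,
and the closure commutes with base change from $O$ to $O_\q$.

\begin{corollary} \label{cor:simple}
Every finite flat group scheme of $2$-power order over $O$ has a filtration by
closed flat subgroup schemes whose successive quotients have order $2$.
\end{corollary}
\begin{proof}
It suffices to show that a simple such group scheme $J$ has order $2$. The
$G_K$-module $J(\Kb)$ is irreducible, so $J$ is killed by $2$. By Theorem
\ref{thm:fontaine} and Proposition \ref{prop:maximal}, $G_K$ acts on $J(\Kb)$
through the $2$-group $\Gal(M/K)$. This group fixes a non-zero point, so $J$ has
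order $2$.
\end{proof}

Since $2$ is a uniformizer of $O_\q$, the classification of \cite{TateOort} shows
that a group scheme of order $2$ over $O_\q$ is either \'etale, or connected and
of multiplicative type.

\subsection{Extensions of simple group schemes}

For each of the two primes $\q$ we fix an embedding of $\Kb$ into $\Kb_\q$. For a
finite flat group scheme $J$ of $2$-power order over $O$, let
$J^0_\q\subset J(\Kb)$ be the group of points of the identity component of $J$
over $O_\q$. It is stable under the decomposition group of $\q$. We show that it
is in fact stable under $G_K$.

\begin{lemma} \label{lem:ext}
Let $0\to J'\to J\to J''\to0$ be an exact sequence of finite flat group schemes
over $O$ in which $J'$ and $J''$ have order $2$. Suppose that over $O_\q$ the
scheme $J'$ is \'etale and $J''$ is connected. Then $G_K$ acts trivially on
$J(\Kb)$.
\end{lemma}
\begin{proof}
Over $O_\q$, taking identity components is exact. So $J^0_\q$ has order $2$. It
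differs from $J'(\Kb)$, because its closure over $O_\q$ is connected while $J'$
is \'etale. Hence
\[
J(\Kb)=J'(\Kb)\oplus J^0_\q .
\]
This shows that $J$ is killed by $2$, and that the decomposition group of $\q$
acts trivially on $J(\Kb)$.

By Theorem \ref{thm:fontaine} and Proposition \ref{prop:maximal}, $K(J)$ is thus
a subextension of $M/K$ in which $\q$ splits completely. By Lemma
\ref{lem:twoext}, $\q$ is totally ramified in $M/K$. So $K(J)=K$.
\end{proof}

\begin{proposition} \label{prop:stable}
Let $J$ be a finite flat group scheme of $2$-power order over $O$. Then $J^0_\q$
is stable under $G_K$. The inertia group $I_\q$ acts on $J^0_\q$ through $\chi$
and acts trivially on $J(\Kb)/J^0_\q$.
\end{proposition}
\begin{proof}
Choose a filtration $0=J_0\subset J_1\subset\dots\subset J_r=J$ as in Corollary
\ref{cor:simple}. Call a pair $i<j$ an inversion if, over $O_\q$, the quotient
$J_i/J_{i-1}$ is \'etale and $J_j/J_{j-1}$ is connected. We take the filtration
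to have as few inversions as possible.

If there is an inversion, then there is one of the form $(i,i+1)$. Lemma
\ref{lem:ext} applies to $E=J_{i+1}/J_{i-1}$ and shows that $E^0_\q$ is
$G_K$-stable. Its closure in $E$ has order $2$. Over $O_\q$ this closure is
connected, and the quotient of $E$ by it is \'etale. Replacing $J_i$ by the
inverse image of this closure in $J_{i+1}$ lowers the number of inversions by
one. This is a contradiction, so there are no inversions.

Consequently there is an index $s$ such that, over $O_\q$, the scheme $J_s$ is
connected and $J/J_s$ is \'etale. Then $J^0_\q=J_s(\Kb)$, which is $G_K$-stable,
and $I_\q$ acts trivially on the quotient.

Finally, over $O_\q$ the scheme $J_s$ is a successive extension of group schemes
of multiplicative type. Its Cartier dual is therefore \'etale, and so $I_\q$ acts
on $J_s(\Kb)$ through $\chi$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:divisible}}

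\begin{proof}[Proof of Theorem \ref{thm:divisible}]
Let $T$ be the Tate module of a $2$-divisible group over $O$, and let
$V=T\otimes\Q_2$. The representation $V$ is unramified outside $2$. By Theorem
\ref{thm:fontaine} and Proposition \ref{prop:maximal}, $G_K$ acts on $T/2T$
through a $2$-group. So it acts on $V$ through a pro-$2$-group.

Let $V_\q\subset V$ be the rational Tate module of the identity component over
$O_\q$. We apply Proposition \ref{prop:stable} to the $2^n$-torsion for every
$n$. It shows that $V_\q$ is $G_K$-stable, and that $I_\q$ acts through $\chi$ on
$V_\q$ and trivially on $V/V_\q$.

Put $V^0=V_\p\cap V_{\pb}$ and consider the four $G_K$-modules
\[
W_{11}=V^0,\qquad W_{10}=V_\p/V^0,\qquad W_{01}=V_{\pb}/V^0,\qquad
W_{00}=V/(V_\p+V_{\pb}).
\]
The module $W_{10}$ embeds in $V/V_{\pb}$, and $W_{01}$ embeds in $V/V_\p$. Hence
on $W_{ab}$ the group $I_\p$ acts through the scalar $\chi^a$, and $I_{\pb}$ acts
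through the scalar $\chi^b$.

Suppose that $W_{ab}\neq0$. The projective representation attached to $W_{ab}$
cuts out a pro-$2$-extension of $K$ that is unramified everywhere. As $K$ has
class number $1$, this extension is trivial. So $G_K$ acts on $W_{ab}$ through a
character $\psi\colon G_K\to\Z_2^*$. This character is unramified outside $2$,
equals $\chi^a$ on $I_\p$, and equals $\chi^b$ on $I_{\pb}$.

We now apply Artin reciprocity to $\psi$ and the unit $1-\zeta$. Only the places
$\p$ and $\pb$ contribute. The local Artin symbol of $1-\zeta$ at $\q$ lies in
the inertia group, and the value of $\chi$ on it is the inverse of the local norm
of $1-\zeta$. By Lemma \ref{lem:units}(c), this value is $-1$. We obtain
\[
(-1)^a(-1)^b=1 ,
\]
so that $a=b$. The character $\psi\chi^{-a}$ is then unramified everywhere, and
hence trivial.

We conclude that $W_{10}=W_{01}=0$, which means that $V_\p=V_{\pb}=V^0$.
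Moreover, $G_K$ acts through $\chi$ on $W_{11}=V^0$ and trivially on
$W_{00}=V/V^0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $A$ be an abelian variety over $K$ with good reduction everywhere. Its
N\'eron model is an abelian scheme over $O$, so Theorem \ref{thm:divisible}
applies to $V=T_2(A)\otimes\Q_2$.

Let $\mathfrak{l}$ be a prime of $K$ not dividing $2$. By Theorem
\ref{thm:divisible}, every eigenvalue on $V$ of a Frobenius element at
$\mathfrak{l}$ equals $1$ or $N\mathfrak{l}$. By Weil's theorem, every such
eigenvalue has absolute value $\sqrt{N\mathfrak{l}}$. Therefore $V=0$ and $A=0$.
\end{proof}

\section{Appendix}

The following values are used in Proposition \ref{prop:lower} and Corollary
\ref{cor:numerical}:
\begin{gather*}
\gamma+\log8\pi = 3.8013\ldots, \qquad
\tfrac{61}{72}\log 2 = 0.5872\ldots, \\
\gamma+\log8\pi-\tfrac{61}{72}\log 2 > 3.214, \qquad
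\tfrac72\,\zeta(3)\bigl(\tfrac{12}{11}\bigr)^3 = 5.46\ldots .
\end{gather*}
For the two values of $c$ we have:
\[
\begin{array}{c|c|c|c|c|c}
c & e^{1/(576c)} & 1/(6c) & 2\sqrt{\pi/c} & P(c) & 3.214-\frac{11}{2}c \\ \hline
0.004 & <1.544 & <41.67 & <56.06 & <151 & 3.192 \\
0.04  & <1.045 & <4.17  & <17.73 & <23  & 2.994
\end{array}
\]
Finally, $\delta_K=3^{1/2}5^{3/4}$, which gives the values behind
\eqref{eq:logs}:
\[
\log(2\delta_K)=2.4495\ldots, \qquad \log(4\delta_K)=3.1426\ldots .
\]

\end{document}
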